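\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\scal}[1]{\left\langle #1\right\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A short proof of well-posedness for non-convex sweeping processes
with regulated inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Krej\v c\'\i, Monteiro, and
Recupero on existence, uniqueness, and continuous data dependence for sweeping
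processes with prox-regular constraints and regulated inputs. A single product
controls both the variation and the stability of the catching-up algorithm,
and the limit is identified by a Minty-type argument. The constraint may have
jumps of any size up to a bound smaller than the radius of prox-regularity.
We also show that the uniqueness statement needs a bound on the jumps of the
solution.
\end{abstract}

\section*{Introduction}

Let $X$ be a real Hilbert space with scalar product $\scal{\cdot,\cdot}$ and
norm $|\cdot|$, and let $C(t)\subset X$, $t\in[0,T]$, be closed sets. Moreau's
sweeping process describes a point $\xi(t)\in C(t)$ which moves only when it
is pushed by the boundary. Formally,
\[
-\dot\xi(t)\in N_{C(t)}(\xi(t)),\qquad \xi(0)=\xi_0,
\]
where $N_{C(t)}$ is the outward normal cone. For convex sets moving with
bounded variation, the problem was solved in \cite{Mor} by successive
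projections, a scheme known as the \emph{catching-up algorithm}. An interior
ball can replace the bound on the variation of $C$. This was found for
continuous motions in \cite{Cas} and \cite[Section 19]{KP}, and extended to
regulated translations in \cite{KL}.

Much of the theory survives for $r$-prox-regular sets \cite{Fed,Via,PRT}, onto
which one can project from any distance smaller than $r$. We refer to
\cite{ANT} for motions of bounded variation and to \cite{CMM} for continuous
motions under an interior cone condition. Krej\v c\'\i, Monteiro, and Recupero
\cite{KMR} treated constraints $C(t)=u(t)-Z(w(t))$ with right-continuous
regulated $u$ and $w$, so that jumps and infinite variation may occur together.
They assume that the jumps are smaller than $r/M$, where
$M=(9+\sqrt{65})/4\approx4.27$. Their main results are Theorem 4.2 (existence,
uniqueness, and convergence of the algorithm) and Theorem 4.5 (continuous
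dependence). All our references to \cite{KMR} are to the arXiv version.

Later work has gone in other directions: viscous approximation \cite{KMR2},
motions of bounded retraction with jumps smaller than $r$ \cite{Rec24},
motions continuous with respect to the excess \cite{RS}, stochastic
perturbations of continuous motions \cite{GKV}, and the equivalence of integral
and measure formulations \cite{GV}. We know of no later proof of the two
theorems above.

Here we prove both of them, with $r$ in place of $r/M$, starting from the
definition of prox-regularity and using only standard properties of regulated
functions and Stieltjes integrals. One correction is unavoidable. Read
literally, the uniqueness assertion of \cite{KMR} is false, because a solution
can jump across a hole in a constraint which does not move at all
(Remark~\ref{ex}). We prove uniqueness among the solutions whose jumps do not
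exceed $r$.

As in \cite{KMR}, we approximate the inputs by step functions and bound the
variation by means of interior balls. The simplification comes from two
observations. First, let $r\theta_j$ be the length of the $j$-th step of the
algorithm. The product $\prod_j(1-\theta_j)^{-1}$ is the quantity which an
interior ball controls, and it is also the factor by which errors are
amplified. The resulting discrete estimate gives convergence and continuous
dependence at the same time, with no Gronwall lemma for Stieltjes integrals.
Second, we do not pass to the limit in the term of the variational inequality
which contains the variation of $\xi$. We keep only a crude bound in the
sup-norm, and recover the exact inequality by testing along chords, in the
spirit of Minty \cite{Min}. This replaces the argument of \cite{KMR} based on
limits of variation functions, Radon--Nikod\'ym densities, and Lebesgue points.

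Section~\ref{pro} contains three lemmas on projections, and the problem is
formulated in Section~\ref{state}. The discrete estimates are derived in
Section~\ref{dis}, and the main theorems are stated and proved in
Section~\ref{reg}. The facts about the integral which we need are listed in
Appendix~\ref{app}.

\section{Prox-regular sets}\label{pro}

We fix $r>0$. The Hausdorff distance is denoted by $d_H$, and $B_\rho(a)$ is
the closed ball with center $a$ and radius $\rho$. The following definitions
are those of \cite{KMR}, except that we do not require connectedness.

\begin{definition}\label{d1}
A non-empty closed set $Z\subset X$ is \emph{$r$-prox-regular} if for each
$y\in X$ with $d:=\dist(y,Z)\in(0,r)$ there is $p\in Z$ such that $|y-p|=d$ and
\begin{equation}\label{q}
\dist(q,Z)=r,\qquad\text{where}\quad q:=p+\frac rd\,(y-p).
\end{equation}
For $y\in Z$ we put $p=y$.
\end{definition}

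\begin{definition}\label{d2}
A family of $r$-prox-regular sets has \emph{uniformly non-empty interior} if
there are $R\ge3$ and $0<\rho<2r/(1+R^2)$ with the following property. For each
member $Z$ and each $x\in Z$ there is $a\in X$ such that $|x-a|<R\rho$ and
$B_{3\rho}(a)\subset Z$.
\end{definition}

Of the conditions on $R$ and $\rho$ we use only that $R^2\rho<2r$ and
$2\rho<r$. Both definitions are invariant under the isometries
$Z\mapsto u-Z$, $u\in X$.

Part (a) of the first lemma is a version of the usual proximal normal
inequality which allows test points outside the set, cf.\ \cite{BT}. Part (b)
plays the role of the main step in \cite[Proposition 3.2]{KMR}.

\begin{lemma}\label{l1}
Let $Z$ be $r$-prox-regular, let $\dist(y,Z)<r$, let $p$ be as in
Definition~\ref{d1}, and put $\theta=|y-p|/r$.
\begin{itemize}
\item[\rm(a)] For every $z\in X$,
\begin{equation}\label{normal}
2\scal{y-p,z-p}\le\theta\big(|z-p|^2+2r\dist(z,Z)\big).
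\end{equation}
\item[\rm(b)] If $B_{3\rho}(a)\subset Z'$ for a set $Z'$ with
$d_H(Z,Z')\le2\rho<r$, then
\begin{equation}\label{ball}
2r\rho-|y-a|^2\le(1-\theta)\big(2r\rho-|p-a|^2\big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $y\notin Z$. Then $y-p=\theta(q-p)$ and $|q-p|=r$. Since
$r^2-s^2\le2r(r-s)$ for all real $s$, every $z\in X$ satisfies
\begin{equation}\label{basic}
\begin{aligned}
2\scal{y-p,z-p}&=\theta\big(|z-p|^2+r^2-|z-q|^2\big)\\
&\le\theta\big(|z-p|^2+2r(r-|z-q|)\big).
\end{aligned}
\end{equation}
By \eqref{q} we have $r-|z-q|\le\dist(z,Z)$, and (a) follows. In (b) we have
$\dist(q,B_{3\rho}(a))\ge\dist(q,Z')\ge r-2\rho>0$, so that $|a-q|\ge r+\rho$.
Hence \eqref{basic} with $z=a$ gives
\[
|y-a|^2\ge|p-a|^2-2\scal{y-p,a-p}\ge(1-\theta)|p-a|^2+2r\rho\,\theta,
\]
which is \eqref{ball}.
\end{proof}

For $z\in Z$, inequality \eqref{normal} reads
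$|y-z|^2\ge|y-p|^2+(1-\theta)|z-p|^2$. Thus $p$ is the only point of $Z$
nearest to $y$, and we write $p=P_Zy$. The next lemma is a prox-regular
counterpart of Moreau's estimate \cite{Mor} for projections onto two convex
sets, cf.\ also \cite[Lemma 4.3]{KMR}. It is written in a form which can be
iterated.

\begin{lemma}\label{l2}
Let $Z,Z'$ be $r$-prox-regular with $d_H(Z,Z')\le\ve$. Let
$\theta=\dist(y,Z)/r<1$, $\theta'=\dist(y',Z')/r<1$, $p=P_Zy$, and
$p'=P_{Z'}y'$. Then
\begin{equation}\label{two}
(1-\theta)(1-\theta')\big(|p-p'|^2+2r\ve\big)\le|y-y'|^2+2r\ve .
\end{equation}
\end{lemma}

\begin{proof}
Put $E=|p-p'|^2+2r\ve$. By \eqref{normal},
$2\scal{y-p,p'-p}\le\theta E$ and $2\scal{y'-p',p-p'}\le\theta'E$. We add these
inequalities and apply the Cauchy--Schwarz inequality in $X\times\mathbb R$:
\[
\Big(1-\frac{\theta+\theta'}2\Big)E\le\scal{y-y',p-p'}+2r\ve
\le\big(|y-y'|^2+2r\ve\big)^{1/2}E^{1/2}.
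\]
It remains to square and to note that
$(1-\theta)(1-\theta')\le\big(1-\frac{\theta+\theta'}2\big)^2$.
\end{proof}

Finally, chords stay close to the set. This is well known, see \cite{Via,CT}.

\begin{lemma}\label{l3}
Let $Z$ be $r$-prox-regular, $x,z\in Z$, $\tau\in[0,1]$, and $\tau|z-x|<r$. Then
\begin{equation}\label{chord}
\dist\big(x+\tau(z-x),Z\big)\le\frac{\tau}{2r}\,|z-x|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $y=x+\tau(z-x)$ and $d=\dist(y,Z)\le\tau|z-x|$. We may assume that $d>0$.
The point $q$ from \eqref{q} satisfies
\begin{align*}
(r-d)^2=|q-y|^2&=(1-\tau)|q-x|^2+\tau|q-z|^2-\tau(1-\tau)|z-x|^2\\
&\ge r^2-\tau(1-\tau)|z-x|^2 .
\end{align*}
Hence $2rd\le d^2+\tau(1-\tau)|z-x|^2\le\tau|z-x|^2$.
\end{proof}

\section{Statement of the problem}\label{state}

Let $Y$ be a Banach space. We write $G(0,T;Y)$ for the space of
\emph{regulated} functions $f:[0,T]\to Y$, that is, those having one-sided
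limits everywhere, with $f(0-):=f(0)$. It is complete in the sup-norm
$\|\cdot\|$, and step functions are dense in it. The right-continuous elements
form the closed subspace $G_R(0,T;Y)$, and those among them with finite total
variation $\Var f$ form $BV_R(0,T;Y)$. We denote by $V(f)(t)$ the variation of
$f$ on $[0,t]$.

For $f\in G_R(0,T;Y)$ and $\ve>0$ there is a division $0=s_0<\dots<s_N=T$ such
that
\begin{equation}\label{div}
|f(t)-f(s_{i-1})|_Y\le\ve\quad\text{for } t\in[s_{i-1},s_i),\ i=1,\dots,N,
\end{equation}
see \cite[Theorem I.3.1]{H}. We call the step function equal to $f(s_{i-1})$ on
$[s_{i-1},s_i)$ and to $f(T)$ at $T$ a \emph{sample} of $f$. Samples converge
uniformly to $f$ as $\ve\to0$, take their values in the range of $f$, agree
with $f$ at $0$, and have variation at most $\Var f$.

From now on, $A$ is a closed subset of a Banach space $W$, and
$\{Z(w);\,w\in A\}$ is a family of $r$-prox-regular subsets of $X$ such that
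\begin{equation}\label{uc}
w\mapsto Z(w)\ \text{ is uniformly continuous with respect to } d_H .
\end{equation}
An \emph{input} is a pair $(u,w)\in G_R(0,T;X\times W)$ with $w(t)\in A$ for all
$t$. The problem posed in \cite{KMR} is the following, the integrals being
those of Kurzweil (see Appendix~\ref{app}).

\begin{problem}\label{PB}
Given an input $(u,w)$ and $x_0\in Z(w(0))$, find $\xi\in BV_R(0,T;X)$ such that
$x:=u-\xi$ satisfies $x(0)=x_0$, $x(t)\in Z(w(t))$ for all $t$, and
\[
\int_0^T\scal{x-z,\dd\xi}+\frac1{2r}\int_0^T|x-z|^2\dd V(\xi)\ge0
\]
whenever $z\in G(0,T;X)$ and $z(t)\in Z(w(t))$ for all $t$.
\end{problem}

It is convenient to work with the \emph{moving set} $C(t)=u(t)-Z(w(t))$ of the
input. By a \emph{selection} of $C$ we mean a regulated function $z$ with
$z(t)\in C(t)$ for all $t$. After replacing $z$ by $u-z$, Problem~\ref{PB} asks
for a selection $\xi\in BV_R(0,T;X)$ of $C$ with $\xi(0)=\xi_0:=u(0)-x_0$ and
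\begin{equation}\label{VI}
\int_0^T\scal{\xi-z,\dd\xi}\le\frac1{2r}\int_0^T|\xi-z|^2\dd V(\xi)
\quad\text{for every selection $z$ of $C$.}
\end{equation}

We have $d_H(u-Z,\hat u-\hat Z)\le|u-\hat u|+d_H(Z,\hat Z)$. By \eqref{uc}, $C$
is therefore right-continuous with respect to $d_H$ and has the left limits
$C(t-)=u(t-)-Z(w(t-))$. For moving sets $C$ and $D$ put
\[
d_\infty(C,D)=\sup_t d_H(C(t),D(t)),\qquad r^*(C)=\sup_t d_H(C(t),C(t-)).
\]
Uniform convergence of inputs implies convergence of their moving sets in
$d_\infty$, and
\begin{equation}\label{jumps}
r^*(D)\le r^*(C)+2d_\infty(C,D).
\end{equation}
We shall assume that $r^*(C)<r$. This is weaker than the hypothesis
\[
\sup_t\big(|u(t)-u(t-)|+d_H(Z(w(t)),Z(w(t-)))\big)<r/M
\]
of \cite{KMR}. Uniqueness will be proved among the solutions which satisfy
\begin{equation}\label{J}
|\xi(t)-\xi(t-)|\le r\quad\text{for all } t\in[0,T].
\end{equation}
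Jumps of the solution are also restricted in the uniqueness theory of
\cite{ANT}.

\begin{remark}\label{ex}
Condition \eqref{J} cannot be omitted. Let $X=\mathbb R^2$ and
$Z(w)=\{z;\,|z|\ge r\}$ for all $w$. This set is connected and
$r$-prox-regular, and Definition~\ref{d2} holds with $R=4$ and $\rho=r/10$.
Take $u=0$, $w$ constant, and $\xi_0=re$ with $|e|=1$. All hypotheses of
\cite[Theorem 4.2]{KMR} are met, and $\xi\equiv re$ is a solution. So is the
step function which jumps from $re$ to $-re$ at the time $T/2$. Indeed, by
\eqref{A3}, inequality \eqref{VI} reduces for this function to
\[
\scal{re+z,2re}\le|re+z|^2\qquad\text{with } z=z(T/2),
\]
that is, to $|z|\ge r$. (The uniqueness proof in \cite{KMR} uses a Gronwall
lemma which applies only if the jumps of the solutions are small.)

Nor can $r^*(C)=r$ be allowed. With the same $Z$ and $\xi_0$, and with
$u=re\,\chi_{[T/2,T]}$, the step function which jumps from $re$ to $re+re'$ at
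$T/2$ satisfies \eqref{VI} and \eqref{J} for every unit vector $e'$.
\end{remark}

\section{Discrete sweeping processes}\label{dis}

Let $D$ be the moving set of a step input, constant on the intervals
$[t_{j-1},t_j)$ of a division $0=t_0<\dots<t_n=T$, and let $r^*(D)<r$. Starting
from $\eta_0\in D(0)$, the catching-up algorithm defines
\begin{equation}\label{cu}
\eta_j=P_{D(t_j)}\eta_{j-1},\qquad \theta_j=\frac{|\eta_j-\eta_{j-1}|}r,
\qquad j=1,\dots,n.
\end{equation}
This is possible because
\begin{equation}\label{step}
r\theta_j=\dist(\eta_{j-1},D(t_j))\le d_H(D(t_{j-1}),D(t_j))\le r^*(D)<r.
\end{equation}
The step function $\eta$ equal to $\eta_{j-1}$ on $[t_{j-1},t_j)$ and to
$\eta_n$ at $T$ is the \emph{discrete solution}; it is the approximation used
in \cite{KMR}. We associate with it the number
\[
\Pi(\eta)=\prod_{j=1}^n\frac1{1-\theta_j}.
\]
Additional division points change neither $\eta$ nor $\Pi(\eta)$. Since
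$\theta\le-\log(1-\theta)$,
\begin{equation}\label{var}
\Var\eta=r\sum_{j=1}^n\theta_j\le r\log\Pi(\eta).
\end{equation}

\subsection{Stability}

\begin{proposition}\label{p1}
Discrete solutions $\eta,\eta'$ corresponding to moving sets $D,D'$ satisfy
\begin{equation}\label{stab}
\|\eta-\eta'\|^2\le\Pi(\eta)\,\Pi(\eta')
\big(|\eta_0-\eta_0'|^2+2r\,d_\infty(D,D')\big).
\end{equation}
\end{proposition}

\begin{proof}
Take a common division and put $E_j=|\eta_j-\eta_j'|^2+2r\,d_\infty(D,D')$.
Lemma~\ref{l2} states that $(1-\theta_j)(1-\theta_j')E_j\le E_{j-1}$. Hence
$E_j\le\Pi(\eta)\Pi(\eta')E_0$ for all $j$.
\end{proof}

\subsection{Estimates of the product}

\begin{proposition}\label{p2}
Let $C$ be the moving set of an input, with $r^*:=r^*(C)<r$. Put
$\ve_0=(r-r^*)/4$ and $\kappa=(r+r^*)/(2r)<1$. Let $D$ be the moving set of a
step input $(\hat u,\hat w)$ with $d_\infty(C,D)\le\ve_0$. Then the discrete
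solution $\eta$ is defined for every $\eta_0\in D(0)$, and the following holds.
\begin{itemize}
\item[\rm(i)] If the sets $Z(w)$ have uniformly non-empty interior and
$d_\infty(C,D)\le\rho/2$, then, with $N$ depending only on $C$ and $\rho$,
\[
\Pi(\eta)\le\Big(\frac{2r}{(1-\kappa)(2r-R^2\rho)}\Big)^N .
\]
\item[\rm(ii)] If $w\mapsto Z(w)$ is $L$-Lipschitz with respect to $d_H$, then
\[
\Pi(\eta)\le\exp\frac{\Var\hat u+L\Var\hat w}{(1-\kappa)r}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{jumps} we have $r^*(D)\le\kappa r$. So $\eta$ is defined, and
$\theta_j\le\kappa$ for all $j$.

(i) By \eqref{div} and \eqref{uc} there is a division $0=s_0<\dots<s_N=T$ with
$d_H(C(t),C(s_{i-1}))\le\rho$ on $[s_{i-1},s_i)$. Then
$d_H(D(t),D(s_{i-1}))\le2\rho$ on the same interval. We include the points
$s_i$ among the $t_j$ and fix $i$. Choose $a$ with
$B_{3\rho}(a)\subset D(s_{i-1})$ and $|\eta(s_{i-1})-a|<R\rho$, and put
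$F_j=2r\rho-|\eta_j-a|^2$. By Lemma~\ref{l1}(b),
\[
F_{j-1}\le(1-\theta_j)F_j\qquad\text{whenever } s_{i-1}<t_j<s_i .
\]
For $t_j=s_{i-1}$ we have $F_j\ge2r\rho-R^2\rho^2$, and $F_j\le2r\rho$ for every
$j$. Iterating, we get
\[
0<2r\rho-R^2\rho^2\le2r\rho\prod_{s_{i-1}<t_j<s_i}(1-\theta_j).
\]
The step at $t_j=s_i$ contributes at most $1/(1-\kappa)$ to $\Pi(\eta)$. The
assertion follows by multiplying over $i=1,\dots,N$.

(ii) We have $1/(1-\theta_j)\le1+\theta_j/(1-\kappa)\le e^{\theta_j/(1-\kappa)}$,
and \eqref{step} gives $r\sum_j\theta_j\le\Var\hat u+L\Var\hat w$.
\end{proof}

\section{Regulated inputs}\label{reg}

We begin with uniqueness, which requires no interior condition.

\begin{lemma}\label{unique}
Let $\xi,\eta$ solve Problem~\ref{PB} with the same data, and let
$|\xi(t)-\xi(t-)|+|\eta(t)-\eta(t-)|<2r$ for all $t$. Then $\xi=\eta$.
\end{lemma}

\begin{proof}
Put $g=\xi-\eta$ and $\Phi=V(\xi)+V(\eta)$. Let $J\subset[0,T]$ be an interval
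or a point. We test \eqref{VI} for $\xi$ with the selection $\xi-\chi_Jg$, test
\eqref{VI} for $\eta$ with $\eta+\chi_Jg$, and add:
\begin{equation}\label{mono}
\int_0^T\scal{\chi_Jg,\dd g}\le\frac1{2r}\int_0^T\chi_J|g|^2\dd\Phi .
\end{equation}
Suppose that $g\not\equiv0$, and let $s=\inf\{t;\,g(t)\ne0\}$. Then $g(s-)=0$.
For $J=\{s\}$, inequality \eqref{mono} becomes
$2r|g(s)|^2\le(\Phi(s)-\Phi(s-))|g(s)|^2$. The jump of $\Phi$ is smaller than
$2r$, so $g(s)=0$, and in particular $s<T$. By right-continuity there is
$\sigma>s$ with $\Phi(\sigma)-\Phi(s)\le r/2$. Put $S=\sup_{(s,\sigma]}|g|^2>0$.
For $t\in(s,\sigma]$, Lemma~\ref{chain} and \eqref{mono} with $J=(s,t]$ give
$|g(t)|^2\le S/2$, a contradiction.
\end{proof}

\begin{theorem}\label{t1}
Let $\{Z(w);\,w\in A\}$ be $r$-prox-regular sets satisfying \eqref{uc}, and let
$(u,w)$ be an input whose moving set satisfies $r^*(C)<r$. Assume that one of
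the following conditions holds.
\begin{itemize}
\item[\rm(i)] The sets $Z(w)$ have uniformly non-empty interior.
\item[\rm(ii)] The functions $u,w$ have bounded variation, and $w\mapsto Z(w)$
is Lipschitz continuous with respect to $d_H$.
\end{itemize}
Then for each $x_0\in Z(w(0))$, Problem~\ref{PB} has exactly one solution $\xi$
satisfying \eqref{J}, and $\xi(t)=P_{C(t)}\xi(t-)$ for all $t$.

Moreover, let $(u^k,w^k)$ be step inputs converging uniformly to $(u,w)$, with
uniformly bounded variations in case {\rm(ii)}. Let $C^k$ be their moving sets,
and let $\xi_0^k\in C^k(0)$ converge to $\xi_0=u(0)-x_0$. Then the discrete
solutions $\xi^k$ starting from $\xi_0^k$ are defined for large $k$ and
converge uniformly to $\xi$.
\end{theorem}

\begin{proof}
Sequences as in the second part exist: take samples of $(u,w)$ and
$\xi_0^k=\xi_0$. We fix any such sequence and show that $\xi^k$ converges
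uniformly to a solution whose jumps are at most $r^*(C)$. By
Lemma~\ref{unique}, every solution satisfying \eqref{J} then coincides with
this limit.

\emph{Step 1: convergence.} We have $d_\infty(C^k,C)\to0$. By
Proposition~\ref{p2} there is $K$ such that, for large $k$, the function
$\xi^k$ is defined and $\Pi(\xi^k)\le K$. By \eqref{stab}, $\xi^k$ converges
uniformly to some $\xi\in G_R(0,T;X)$, and $\Var\xi\le r\log K$ by \eqref{var}.
The sets $C(t)$ are closed, so $\xi$ is a selection of $C$, and
$\xi(0)=\xi_0$. Letting $k\to\infty$ in the identity
$|\xi^k(t)-\xi^k(t-)|=\dist(\xi^k(t-),C^k(t))$ and using $\xi(t-)\in C(t-)$, we
obtain
\[
|\xi(t)-\xi(t-)|=\dist(\xi(t-),C(t))\le r^*(C).
\]
In particular, $\xi(t)=P_{C(t)}\xi(t-)$.

\emph{Step 2: a crude inequality.} Let $z$ be a selection of $C$. By
\eqref{A3}, \eqref{normal}, and \eqref{var},
\begin{align*}
\int_0^T\scal{\xi^k-z,\dd\xi^k}
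&=\sum_j\scal{\xi^k_{j-1}-\xi^k_j,\,z(t^k_j)-\xi^k_j}\\
&\le\frac{\log K}2\big(\|\xi^k-z\|^2+2r\,d_\infty(C^k,C)\big),
\end{align*}
where $t_j^k$ are the division points for $\xi^k$. Lemma~\ref{conv} now yields
\begin{equation}\label{crude}
\int_0^T\scal{\xi-z,\dd\xi}\le\frac{\log K}2\,\|\xi-z\|^2
\quad\text{for every selection $z$ of $C$.}
\end{equation}

\emph{Step 3: the exact inequality.} Fix a selection $z$ of $C$. For
$\tau\in(0,1)$ with $\tau\|z-\xi\|\le r/2$ put
\[
y_\tau=\xi+\tau(z-\xi),\qquad z_\tau(t)=P_{C(t)}\,y_\tau(t).
\]
The projection exists, since $\dist(y_\tau(t),C(t))\le\tau\|z-\xi\|\le r/2$. By
Lemma~\ref{l2},
\[
|z_\tau(t)-z_\tau(s)|^2\le4\big(|y_\tau(t)-y_\tau(s)|^2+2r\,d_H(C(t),C(s))\big),
\]
so $z_\tau$ has one-sided limits by the Cauchy criterion and is a selection of
$C$. Furthermore,
\[
\|\xi-z_\tau\|\le2\tau\|z-\xi\|,\qquad
|z_\tau(t)-y_\tau(t)|\le\frac\tau{2r}\,|z(t)-\xi(t)|^2,
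\]
by the triangle inequality and by Lemma~\ref{l3}, respectively. We write
$\tau(\xi-z)=(\xi-z_\tau)+(z_\tau-y_\tau)$, and apply \eqref{crude} to the first
term and \eqref{A2} to the second. This gives
\[
\tau\int_0^T\scal{\xi-z,\dd\xi}
\le2\tau^2\|z-\xi\|^2\log K+\frac\tau{2r}\int_0^T|z-\xi|^2\dd V(\xi).
\]
Dividing by $\tau$ and letting $\tau\to0$, we obtain \eqref{VI}.
\end{proof}

Continuous dependence on the data needs no new estimate.

\begin{theorem}\label{t2}
Let the hypotheses of Theorem~\ref{t1} hold in case {\rm(i)}. Then there are
$\ve_1,K>0$ with the following property. If the moving set $\hat C$ of another
input satisfies $d_\infty(C,\hat C)<\ve_1$, then $r^*(\hat C)<r$, and the
solutions given by Theorem~\ref{t1} for any $\xi_0\in C(0)$ and
$\hat\xi_0\in\hat C(0)$ satisfy
\[
\|\xi-\hat\xi\|^2\le K^2\big(|\xi_0-\hat\xi_0|^2+2r\,d_\infty(C,\hat C)\big).
\]
In particular, the mapping $(u,w,x_0)\mapsto\xi$ is continuous with respect to
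the sup-norm on the set of all data with $r^*(C)<r$.
\end{theorem}

\begin{proof}
Let $\ve_1=\min\{\ve_0,\rho/2\}$, and let $K$ be the bound in
Proposition~\ref{p2}(i) for $C$. Then $r^*(\hat C)<r$ by \eqref{jumps}.
Approximate both inputs by samples, with moving sets $C^k$ and $\hat C^k$. For
large $k$ both lie within $\ve_1$ of $C$, so the discrete solutions starting
from $\xi_0$ and $\hat\xi_0$ satisfy $\Pi(\xi^k)\le K$ and
$\Pi(\hat\xi^k)\le K$. By Theorem~\ref{t1} we may pass to the limit in
\eqref{stab}.
\end{proof}

\appendix
\section{Appendix}\label{app}

For $f\in G(0,T;X)$ and $g\in BV_R(0,T;X)$, the Kurzweil integral
$\int_0^T\scal{f,\dd g}$ exists and equals the Lebesgue--Stieltjes integral over
$(0,T]$, see \cite{Kre} and \cite[Section A.4]{Rec11}, or \cite{MST} for scalar
functions. We use only the following standard facts. The integral is bilinear,
and for $v\in X$ and $0\le s<t\le T$,
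\begin{equation}\label{A1}
\begin{aligned}
\int_0^T\scal{v\chi_{(s,t]},\dd g}&=\scal{v,g(t)-g(s)},\\
\int_0^T\scal{v\chi_{\{t\}},\dd g}&=\scal{v,g(t)-g(t-)},
\end{aligned}
\end{equation}
where the second formula also holds for $t=0$. The function $V(g)$ is
right-continuous with jumps $|g(t)-g(t-)|$, integration with respect to it
preserves inequalities, and
\begin{equation}\label{A2}
\Big|\int_0^T\scal{f,\dd g}\Big|\le\int_0^T|f|\dd V(g)\le\|f\|\Var g .
\end{equation}
If $g$ is a step function with division points $t_j$, then
\begin{equation}\label{A3}
\int_0^T\scal{f,\dd g}=\sum_j\scal{f(t_j),g(t_j)-g(t_{j-1})}.
\end{equation}
The two lemmas below are classical as well. We include their short proofs.

\begin{lemma}\label{conv}
Let $f_k\to f$ in $G(0,T;X)$ and $g_k\to g$ in $G_R(0,T;X)$, with
$\Var g_k\le\ell<\infty$ for all $k$. Then
$\int_0^T\scal{f_k,\dd g_k}\to\int_0^T\scal{f,\dd g}$.
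\end{lemma}

\begin{proof}
We have $\Var g\le\ell$. For any step function $\varphi$, the two integrals
differ by at most
\[
\ell\,\|f_k-\varphi\|+\ell\,\|f-\varphi\|
+\Big|\int_0^T\scal{\varphi,\dd(g_k-g)}\Big|
\]
by \eqref{A2}. The last term tends to $0$ by \eqref{A1}, and $\|f-\varphi\|$ can
be made arbitrarily small.
\end{proof}

\begin{lemma}\label{chain}
For $g\in BV_R(0,T;X)$ and $0\le s<t\le T$,
\[
|g(t)|^2-|g(s)|^2\le2\int_0^T\scal{\chi_{(s,t]}\,g,\dd g}.
\]
\end{lemma}

\begin{proof}
For step functions this follows from \eqref{A3} and the inequality
$|b|^2-|a|^2\le2\scal{b,b-a}$. In general, approximate $g$ by samples and use
Lemma~\ref{conv}.
\end{proof}

\end{document}
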